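\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A lower bound theorem for polyhedral tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A periodic tiling of $\R^n$ by convex polytopes decomposes the $n$-torus
into polyhedral cells. We prove that every such decomposition has at least
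$2^nn!$ complete flags, and that only the decomposition with a single cube
attains the bound. Thus the Steinberg torus of type $C_n$ is the unique
smallest barycentric subdivision of a polyhedral torus. The tiles may have
any number of shapes and need no symmetry, and the bound extends to
aperiodic tilings. For periodic Voronoi and power diagrams, we also prove
that the cube minimizes the number of flags in every skeleton and every
dual skeleton. The proofs combine an inequality between flags and volumes,
valid for all convex polytopes, with the recently established symmetric
Mahler inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Overview}
A \emph{flag} of an $n$-dimensional convex polytope is a chain of faces,
one of each dimension. The flags of the $n$-cube correspond to signed
permutations, so there are $2^nn!$ of them. If opposite facets of the cube
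are identified, the flags become the maximal simplices of a cell
decomposition of the $n$-torus. This is the Steinberg torus of type $C_n$,
one of the complexes whose face numbers were determined by Dilks, Petersen
and Stembridge~\cite{DPS}.

That example led them to consider the quotient of any tiling of $\R^n$ by
lattice translates of a convex polytope, which they call a
\emph{polytorus}. They asked whether its flag numbers obey the inequalities
expressed by a nonnegative $cd$-index. For convex polytopes, inequalities
of this kind are shadows of sharp lower bound theorems: the simplex
minimizes the $cd$-index among all polytopes~\cite{BE}, and the cube does
so among zonotopes~\cite{BER}. One would like to know which decomposition
plays this extremal role for the torus.

In this paper, we settle the problem for the total number of flags, which
is also the sum of the coefficients of the $h$-polynomial. We allow
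arbitrary periodic tilings by convex polytopes. Our main result
(Theorem~\ref{thm:main}) implies that if $K_1,\dots,K_r$ represent the
lattice orbits of tiles, then their numbers of flags satisfy
\[
\fl(K_1)+\dots+\fl(K_r)\ge 2^nn!,
\]
with equality only for a single parallelepiped. Periodicity turns out to be
inessential: the inequality holds whenever translates of $K_1,\dots,K_r$
tile space.

The bound does not hold tile by tile, since a simplex has only $(n+1)!$
flags. Nor is it forced by the topology of balanced complexes on the torus,
since the Steinberg torus of type $A_n$ has only $(n+1)!$ maximal cells.
What we show is that the fraction of space occupied by non-overlapping
translates of a polytope $K$ is at most $\fl(K)/2^nn!$. This comes from the
inequality
\begin{equation}\label{eq:intro}
\vol(K)\,\vol\bigl((K-K)^\circ\bigr)\le\frac{\fl(K)}{n!^2},
\end{equation}
which holds for every convex $n$-polytope and is an equality for both the
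simplex and the cube (Proposition~\ref{prp:flag}). The other ingredient is
the symmetric Mahler inequality, proved in~\cite{OAI}.

The closest earlier work concerns centrally symmetric polytopes. Kalai
conjectured that they have at least $2^nn!$ flags, as a companion to his
conjecture~\cite{Kalai} that they have at least $3^n$ nonempty faces.
Faifman, Vernicos and Walsh~\cite{FVW} connected flags with Mahler's volume
product through the Funk metric and proved the flag conjecture for
unconditional polytopes. The symmetric case of~\eqref{eq:intro} goes back
to a conjecture attributed to Freij, Henze, Schmitt and Ziegler, and
together with Mahler's inequality it implies Kalai's flag bound. For recent
work on flags and faces of symmetric polytopes, see~\cite{FF}. We claim no
priority for the symmetric case, which includes tilings with only one tile.
The contribution here is the treatment of polytopes without symmetry, and
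the resulting sharp bounds for general tilings and their skeleta. Lower
bounds of a different kind, for periodic triangulations, were obtained by
Avvakumov and Karasev~\cite{AK} from tensor rank.

Our second result (Theorem~\ref{thm:skel}) concerns periodic power
diagrams, a class that contains the Voronoi tilings of all periodic point
sets. For these, the cube minimizes the number of chains of faces with
dimensions $0,1,\dots,k$, and also the number with dimensions
$k,k+1,\dots,n$, for every $k$. Here one needs~\eqref{eq:intro} for
asymmetric polytopes even when there is a single tile, because faces of
Voronoi and Delaunay cells are rarely symmetric.

These results stop short of a coefficientwise bound for the whole flag
vector or the $cd$-index. We leave that stronger statement as
Question~\ref{quest:all}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and states the results from convex
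geometry that we use. In Section~\ref{sec:flags} we prove~\eqref{eq:intro}
and the lower bound theorem, including the case of equality.
Section~\ref{sec:power} treats power diagrams. In Section~\ref{sec:simple}
we specialize to simple tiles, where many more flag numbers can be bounded
sharply, and describe what remains open.

\section{Preliminaries}\label{sec:prelim}
\subsection{Polyhedral tori}
All polytopes are convex, and all faces are nonempty. We write $\fl(K)$ for
the number of flags of a polytope $K$. A point has one flag, and otherwise
\begin{equation}\label{eq:rec}
\fl(K)=\sum_F\fl(F),
\end{equation}
where $F$ ranges over the facets of $K$. Intervals of dimensions are
denoted $[a,b]:=\{a,a+1,\dots,b\}$.

Let $\Lambda$ be a lattice of full rank in $\R^n$, where $n\ge1$. A
\emph{polyhedral torus} $T$ is the quotient by $\Lambda$ of a locally
finite, $\Lambda$-invariant, face-to-face tiling of $\R^n$ by polytopes.
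The polytori of~\cite{DPS} are those with one orbit of tiles. The lattice
acts freely on the faces of the tiling, and we let $T_k$ denote a set of
representatives for the orbits of $k$-dimensional faces.

For nonempty $J\subseteq[0,n]$, let $f_J(T)$ be the number of orbits of
chains of faces whose set of dimensions is $J$. These numbers form the flag
$f$-vector of the barycentric subdivision of $T$. In particular,
\begin{equation}\label{eq:skel}
f_{[0,k]}(T)=\sum_{G\in T_k}\fl(G),
\end{equation}
and $f_{[0,n]}(T)$ is the number of maximal simplices in that subdivision.

\begin{exm}\label{exm:cube}
The \emph{cubical torus} $\square_n$ has as its tiles the translates of a
parallelepiped spanned by a basis of $\Lambda$. To specify a chain with
dimensions $j_1<\dots<j_m$, one chooses the directions of its smallest
face, and then new directions and signs at each step. Hence
\begin{equation}\label{eq:cube}
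f_{\{j_1,\dots,j_m\}}(\square_n)
 =\frac{2^{j_m-j_1}\,n!}{j_1!\,(j_2-j_1)!\cdots(j_m-j_{m-1})!\,(n-j_m)!}.
\end{equation}
The barycentric subdivision of $\square_n$ is the Steinberg torus of type
$C_n$~\cite{DPS}.
\end{exm}

\subsection{Difference bodies}
The volume of a polytope is always measured in its own affine span, and a
point has volume $1$. If $K$ has dimension $d$, then its difference body
$K-K$ is an origin-symmetric polytope spanning a $d$-dimensional subspace.
Its polar, taken within this subspace, is
\[
(K-K)^\circ=\{y:w_K(y)\le1\},\qquad
w_K(y):=\max_{x\in K}\br{y,x}-\min_{x\in K}\br{y,x}.
\]
We use the two affine invariants
\[
\rho(K):=\frac{2^d\vol(K)}{\vol(K-K)},\qquad
\Pi(K):=\vol(K)\vol\bigl((K-K)^\circ\bigr).
\]
The Brunn--Minkowski inequality gives $0<\rho(K)\le1$, and $\rho(K)=1$ when
$K$ is centrally symmetric.

Suppose that $d=n$. The interiors of $K+x$ and $K+x'$ meet exactly when
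$x-x'$ is interior to $K-K$. Therefore, as Minkowski observed, the
translates $K+x$ $(x\in X)$ form a packing if and only if the translates
$\frac12(K-K)+x$ $(x\in X)$ do.

\subsection{Results from convex geometry}
We need two classical facts (see~\cite{Gruber,McMullen}). The first is
Minkowski's theorem: an origin-symmetric convex body in $\R^n$ with no
nonzero point of $\Lambda$ in its interior has volume at most
$2^n\det\Lambda$. The second is part of the Venkov--McMullen theorem: if a
polytope tiles $\R^n$ by translations, then each of its facets is centrally
symmetric.

The \emph{Hanner polytopes} are built from origin-symmetric segments by
repeatedly taking products $A\times B$ and free sums $\conv(A\cup B)$,
where $A$ and $B$ lie in complementary subspaces. We include their images
under invertible linear maps.

\begin{thm}[The symmetric Mahler inequality \cite{OAI}]\label{thm:mahler}
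Every origin-symmetric convex body $S\subset\R^d$ satisfies
$\vol(S)\vol(S^\circ)\ge4^d/d!$. Equality holds exactly when $S$ is a
Hanner polytope.
\end{thm}

\section{Flags and volumes}\label{sec:flags}

\begin{thm}\label{thm:main}
Let $K_1,\dots,K_r$ be $n$-dimensional polytopes, and let
$X_1,\dots,X_r\subset\R^n$. Suppose that the translates $K_i+x$
$(1\le i\le r,\ x\in X_i)$ cover $\R^n$, and that for each fixed $i$ they
have disjoint interiors. Then
\[
\fl(K_1)+\dots+\fl(K_r)\ge2^nn!.
\]
Equality holds if and only if $r=1$ and $K_1$ is a parallelepiped.
\end{thm}

The hypothesis holds for every tiling by translates of finitely many
polytopes, whether or not it is periodic or face-to-face.

\begin{cor}\label{cor:torus}
Every $n$-dimensional polyhedral torus $T$ satisfies
$f_{[0,n]}(T)\ge2^nn!$, with equality if and only if $T$ is the cubical
torus.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the members of $T_n$, with every
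$X_i=\Lambda$, and use~\eqref{eq:skel}. In the case of equality, the tiles
are the $\Lambda$-translates of one parallelepiped. The tiling is
face-to-face, so the edge vectors of this parallelepiped belong to
$\Lambda$. They form a basis because its volume is $\det\Lambda$.
\end{proof}

The proof of Theorem~\ref{thm:main} rests on a recursion for $\Pi$ that
runs parallel to~\eqref{eq:rec}.

\begin{lemma}\label{lem:key}
If $K$ is a polytope of dimension $d\ge1$, then
\[
d^2\,\Pi(K)\le\sum_F\Pi(F),
\]
where $F$ ranges over the facets of $K$.
\end{lemma}

\begin{proof}
We may assume that $K\subset\R^d$. Identify the affine function
$g(x)=\br{y,x}+c$ with the point $(y,c)\in\R^{d+1}$, and consider the
polytope
\[
E(K):=\{g:\ 0\le g(x)\le1\text{ for all }x\in K\}.
\]
Its projection to the $y$-coordinates is $(K-K)^\circ$, and the fiber over
$y$ is an interval of length $1-w_K(y)$. Thus
\begin{equation}\label{eq:E}
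\vol(E(K))=\int_0^1\vol\{y:w_K(y)\le s\}\,ds
 =\frac{\vol\bigl((K-K)^\circ\bigr)}{d+1}.
\end{equation}
This formula is also valid when $K$ is a point and $d=0$.

For an affine function $g\ne0$, let $b(g)$ be the Euclidean length of $g$
times the $d$-dimensional volume of the orthogonal projection of $E(K)$
along $g$. Equivalently, $b(g)$ is the increase in the volume of $E(K)$
caused by adding the segment from $0$ to $g$. An isometry of $\R^d$ acts on
affine functions with determinant $\pm1$, so $b$ does not depend on the
choice of origin or of orthonormal coordinates in $\R^d$.

By Cauchy's projection formula,
\[
b(g)=\frac12\sum_H\vol(H)\,|\br{g,\nu_H}|,
\]
where $H$ ranges over the facets of $E(K)$ and $\nu_H$ is a unit normal to
$H$. Each such facet lies in a hyperplane $\{g:g(v)=0\}$ or $\{g:g(v)=1\}$
for some vertex $v$ of $K$. So $\nu_H$ is a multiple of $(v,1)$, and
$\br{g,\nu_H}$ is the same multiple of $g(v)$. It follows that there are
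constants $c_v\ge0$ such that
\[
b(g)=\sum_vc_v\,|g(v)|.
\]
In particular, \emph{$b$ is additive and positively homogeneous on the
affine functions that are nonnegative on $K$.}

For a facet $F$ of $K$, let $\delta_F$ be the signed distance to the affine
span of $F$, taken to be nonnegative on $K$. Cutting $K$ into pyramids with
a common apex $x\in K$ gives $\sum_F\vol(F)\delta_F(x)=d\vol(K)$. This is
an identity between affine functions of $x$, and applying $b$ to it yields
\begin{equation}\label{eq:add}
\sum_F\vol(F)\,b(\delta_F)=d\vol(K)\,b(1)=d\,\Pi(K).
\end{equation}
The last equality holds because the projection of $E(K)$ along the constant
function $1$ is $(K-K)^\circ$.

It remains to bound $b(\delta_F)$. Choose coordinates in which
$\delta_F(x)=x_d$. Then $\delta_F$ is a unit vector, and projecting along
it deletes the coordinate $y_d$. In other words, the projection restricts
an affine function to the affine span of $F$. Restriction maps $E(K)$ into
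$E(F)$, so~\eqref{eq:E} for the $(d-1)$-polytope $F$ gives
\[
b(\delta_F)\le\vol(E(F))=\frac1d\vol\bigl((F-F)^\circ\bigr).
\]
Substituting this into~\eqref{eq:add} proves the lemma.
\end{proof}

\begin{prp}\label{prp:flag}
Every polytope $K$ of dimension $d\ge0$ satisfies
\[
\fl(K)\ \ge\ d!^2\,\Pi(K)\ \ge\ 2^dd!\,\rho(K).
\]
If $d\ge1$ and the two outer terms are equal, then $K-K$ is a Hanner
polytope.
\end{prp}

\begin{proof}
All three terms equal $1$ when $d=0$. The first inequality follows by
induction, since~\eqref{eq:rec} and Lemma~\ref{lem:key} give
\[
\fl(K)=\sum_F\fl(F)\ge(d-1)!^2\sum_F\Pi(F)\ge d!^2\,\Pi(K).
\]
For the second, Theorem~\ref{thm:mahler} applied to $K-K$ gives
\[
\Pi(K)\ge\frac{4^d}{d!}\cdot\frac{\vol(K)}{\vol(K-K)}
 =\frac{2^d}{d!}\,\rho(K),
\]
with equality only if $K-K$ is a Hanner polytope.
\end{proof}

\begin{exm}
Let $K$ be a $d$-simplex. Evaluation at its vertices is a linear map with
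determinant $\pm d!\vol(K)$ that carries $E(K)$ onto a unit cube.
By~\eqref{eq:E}, we have $\Pi(K)=(d+1)/d!$. If instead $K$ is the unit
cube, then $(K-K)^\circ$ is the standard cross-polytope and
$\Pi(K)=2^d/d!$. In both cases, $\fl(K)=d!^2\,\Pi(K)$.
\end{exm}

The next lemma handles the case of equality.

\begin{lemma}\label{lem:hanner}
Let $K$ be a polytope. If $K-K$ is a Hanner polytope whose facets are all
centrally symmetric, then $K$ is a parallelepiped.
\end{lemma}

\begin{proof}
We first show by induction on dimension that a Hanner polytope $H$ with
centrally symmetric facets is a parallelepiped. This is clear for a
segment. If $H=A\times B$, then its facets are the products of one factor
with a facet of the other. Hence $A$ and $B$ have centrally symmetric
facets, and the induction hypothesis applies to both.

If $H$ is the free sum of $A$ and $B$, then its facets have the form
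$\conv(F\cup F')$, where $F$ is a facet of $A$ and $F'$ is a facet of $B$.
There is a linear function equal to $1$ on $F$ and to $0$ on $F'$. A
central symmetry of $\conv(F\cup F')$ must exchange the faces on which this
function is largest and smallest, so $F'$ is a translate of $-F$. Since $A$
and $B$ lie in complementary subspaces, both $F$ and $F'$ must be points.
Thus $A$ and $B$ are segments, and $H$ is a parallelogram.

We now know that $K-K$ is a parallelepiped, with facet normals
$\pm u_1,\dots,\pm u_d$, say. Every facet normal of $K$ is a facet normal
of the Minkowski sum $K+(-K)$. All $2d$ of these vectors must occur, since
$K$ is bounded, and so $K$ is a parallelepiped.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $S_i:=\frac12(K_i-K_i)$, so that $\vol(K_i)=\rho(K_i)\vol(S_i)$ and the
translates $S_i+x$ $(x\in X_i)$ form a packing. Let $B_R$ be the cube of
side $2R$ centered at the origin, and set $N_i(R):=|X_i\cap B_R|$. Choose
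$c$ so that $B_c$ contains every $K_i$ and every $S_i$. For $R>c$, the
packing and covering hypotheses give
\[
N_i(R)\vol(S_i)\le\vol(B_{R+c}),\qquad
\sum_iN_i(R)\vol(K_i)\ge\vol(B_{R-c}).
\]
Let $R\to\infty$ along a sequence on which each ratio
$N_i(R)\vol(S_i)/\vol(B_R)$ has a limit $\theta_i$. Then $\theta_i\le1$ and
$\sum_i\theta_i\rho(K_i)\ge1$. By Proposition~\ref{prp:flag},
\begin{equation}\label{eq:chain}
\frac1{2^nn!}\sum_i\fl(K_i)\ \ge\ \sum_i\rho(K_i)
 \ \ge\ \sum_i\theta_i\,\rho(K_i)\ \ge\ 1,
\end{equation}
which is the asserted inequality.

Suppose that equality holds throughout~\eqref{eq:chain}. Then $S_1$ is a
Hanner polytope, and $\theta_1=1$. We claim that $S_1$ tiles $\R^n$ by
translations. The proportion of $B_R$ missed by the packing $S_1+X_1$ tends
to zero along our sequence. Cutting $B_R$ into smaller cubes, we find for
each integer $m\ge1$ a translate $B_m+z_m$ in which the uncovered volume is
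less than $1/m$. The sets $X_1-z_m$ have a common positive lower bound on
the distance between their points, so a subsequence converges locally to a
set $X$. The translates $S_1+x$ $(x\in X)$ form a packing whose union is
closed and has a complement of measure zero. This proves the claim.

The facets of $S_1$ are therefore centrally symmetric, and
Lemma~\ref{lem:hanner} shows that $K_1$ is a parallelepiped. It has $2^nn!$
flags by itself, so $r=1$. The converse is clear.
\end{proof}

\begin{table}[t]
\centering
\begin{tabular}{l|c|c}
Tiles & Orbits & $f_{[0,3]}$\\
\hline
cubes & 1 & 48\\
hexagonal prisms & 1 & 72\\
triangular prisms & 2 & 72\\
rhombic dodecahedra & 1 & 96\\
regular tetrahedra and octahedra & 3 & 96\\
elongated dodecahedra & 1 & 112\\
truncated octahedra & 1 & 144\\
\hline
\end{tabular}
\bigskip
\caption{Some three-dimensional polyhedral tori.}
\label{table}
\end{table}

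A three-dimensional polytope has four flags for each edge. This gives the
examples in Table~\ref{table}.

\begin{rmk}
The proof shows that every packing of $\R^n$ by translates of a polytope
$K$ has upper density at most $\fl(K)/2^nn!$. For example, translates of a
simple polytope with $N$ vertices, or of a simplicial polytope with $N$
facets, cannot be packed with density greater than $N/2^n$.
\end{rmk}

\begin{rmk}
Theorem~\ref{thm:mahler} is the only recent result that we use, and
Lemma~\ref{lem:key} and~\eqref{eq:intro} do not depend on it. If it is
replaced by Kuperberg's estimate $\vol(S)\vol(S^\circ)\ge\pi^d/d!$
from~\cite{Kup}, the same argument gives the lower bound $(\pi/2)^nn!$.
\end{rmk}

\section{Power diagrams and partial flags}\label{sec:power}
Fix any inner product on $\R^n$. Let $Z$ be a nonempty union of finitely
many cosets of $\Lambda$, and let $\omega:Z\to\R$ be $\Lambda$-periodic.
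The maximal domains of linearity of the convex function
\[
\varphi(x):=\max_{p\in Z}\Bigl(\br{x,p}-\tfrac12|p|^2+\omega(p)\Bigr)
\]
form a $\Lambda$-invariant face-to-face tiling by polytopes, called a
\emph{periodic power diagram}. When $\omega=0$, it is the Voronoi tiling
of~$Z$.

\begin{thm}\label{thm:skel}
If $T$ is the quotient of a periodic power diagram, then for $0\le k\le n$
we have
\[
f_{[0,k]}(T)\ge\frac{2^k\,n!}{(n-k)!}
\qquad\text{and}\qquad
f_{[k,n]}(T)\ge\frac{2^{n-k}\,n!}{k!}.
\]
The cubical torus attains all of these bounds.
\end{thm}

Taking $Z=\Lambda$, we obtain a statement about a single polytope.

\begin{cor}
For each $k<n$, the cube minimizes the number of chains of faces with
dimensions $k,k+1,\dots,n-1$ among the Voronoi cells of all lattices of
rank~$n$.
\end{cor}

We recall the standard duality for power diagrams (see~\cite{Aur}). The set
of $p\in Z$ attaining the maximum in the definition of $\varphi(x)$ is
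constant as $x$ ranges over the relative interior of a face $G$. Its convex
hull is the \emph{dual cell} $G^*$, which is the subdifferential
$\partial\varphi(x)$ at such points. For all $x\in G$ one has
$G^*\subseteq\partial\varphi(x)$. The spaces spanned by $G-G$ and $G^*-G^*$
are orthogonal complements, and the faces of $G^*$ are the dual cells of
the faces containing $G$. Consequently,
\begin{equation}\label{eq:dual}
f_{[k,n]}(T)=\sum_{G\in T_k}\fl(G^*).
\end{equation}
Since $\br{x,p}-\frac12|p|^2=\frac12|x|^2-\frac12|x-p|^2$, periodicity
takes the form
\begin{equation}\label{eq:per}
\partial\varphi(x+\lambda)=\partial\varphi(x)+\lambda
\qquad(\lambda\in\Lambda).
\end{equation}

We give each face $G$ the weight $\vol(G)\vol(G^*)$. The first lemma below
computes the total weight in each dimension, and the second bounds the
weight of one face. The decomposition used in the first is well known: it
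is Minty's parametrization of a monotone graph~\cite{Minty}, and is the
mixed complex of computational geometry.

\begin{lemma}\label{lem:total}
For $0\le k\le n$, we have
$\sum_{G\in T_k}\vol(G)\vol(G^*)=\binom nk\det\Lambda$.
\end{lemma}

\begin{proof}
Fix $s>0$. For $z\in\R^n$, the condition $z\in x+s\,\partial\varphi(x)$
says that $x$ minimizes $s\varphi(x)+\frac12|x-z|^2$. This function is
strictly convex and tends to infinity, so there is exactly one such $x$.
Hence the sets $\operatorname{relint}(G)+sG^*$ partition $\R^n$.
By~\eqref{eq:per}, translating $G$ by $\lambda$ translates the
corresponding set by $(1+s)\lambda$. Adding the volumes over a set of orbit
representatives, we obtain
\[
\sum_{k=0}^ns^{n-k}\sum_{G\in T_k}\vol(G)\vol(G^*)=(1+s)^n\det\Lambda.
\]
Now compare coefficients.
\end{proof}

\begin{lemma}\label{lem:one}
Every face $G$ satisfies
$\vol(G)\vol(G^*)\le\rho(G)\rho(G^*)\det\Lambda$.
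\end{lemma}

\begin{proof}
We claim that the origin-symmetric polytope $B:=(G-G)+(G^*-G^*)$ has no
nonzero lattice point in its interior. Suppose that $\lambda\in\Lambda$ is
interior to $B$. Write $\lambda=\alpha+\beta$, where $\alpha$ is parallel
to $G$ and $\beta$ is parallel to $G^*$. For some $\eps>0$ we have
$(1+\eps)\lambda\in B$, so there are $x,x'\in G$ and $y,y'\in G^*$ with
\[
x'-x=(1+\eps)\alpha,\qquad y'-y=(1+\eps)\beta.
\]
Now $y'\in\partial\varphi(x')$, and $y+\lambda\in\partial\varphi(x+\lambda)$
by~\eqref{eq:per}. The subdifferential of a convex function is monotone and
$\br{\alpha,\beta}=0$, so
\[
0\le\br{x+\lambda-x',\,y+\lambda-y'}
 =\br{\beta-\eps\alpha,\,\alpha-\eps\beta}=-\eps|\lambda|^2.
\]
Thus $\lambda=0$, as claimed. Minkowski's theorem now gives
\[
\vol(G-G)\vol(G^*-G^*)=\vol(B)\le2^n\det\Lambda.
\]
This is equivalent to the assertion, because $\dim G+\dim G^*=n$.
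\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skel}]
Lemmas~\ref{lem:total} and~\ref{lem:one} imply
\begin{equation}\label{eq:rhosum}
\sum_{G\in T_k}\rho(G)\rho(G^*)\ge\binom nk.
\end{equation}
Using~\eqref{eq:skel}, Proposition~\ref{prp:flag} and the bound
$\rho(G^*)\le1$, we find
\[
f_{[0,k]}(T)\ge2^kk!\sum_{G\in T_k}\rho(G)\ge2^kk!\binom nk.
\]
In the same way, \eqref{eq:dual} and the bound $\rho(G)\le1$ give
\[
f_{[k,n]}(T)\ge2^{n-k}(n-k)!\sum_{G\in T_k}\rho(G^*)
 \ge2^{n-k}(n-k)!\binom nk.
\]
The cubical torus is the quotient of the Voronoi tiling of $\Z^n$, and it
attains both bounds by~\eqref{eq:cube}.
\end{proof}

\begin{rmk}
The Betti numbers of the torus force $|T_k|\ge\binom nk$.
Inequality~\eqref{eq:rhosum} strengthens this bound by discounting each
face according to its own asymmetry and that of its dual cell.
\end{rmk}

\section{Simple tiles and further inequalities}\label{sec:simple}
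When the tiles are simple polytopes, the flag numbers bounded above
determine many others.

\begin{cor}\label{cor:simple}
Let $T$ be a polyhedral torus all of whose tiles are simple.
\begin{itemize}
\item[(a)] If $J$ contains both $0$ and $n$, then
$f_J(T)\ge f_J(\square_n)$, with equality only if $T$ is the cubical torus.
In particular, the numbers of vertices of the tiles in $T_n$ add up to at
least $2^n$.
\item[(b)] If $T$ is the quotient of a periodic power diagram and $J$
contains $0$ or $n$, then $f_J(T)\ge f_J(\square_n)$. In particular, the
numbers of faces of the tiles in $T_n$ add up to at least $3^n$.
\end{itemize}
\end{cor}

\begin{proof}
Every interval between nonempty faces of a simple polytope is a Boolean
algebra. So if $J=\{j_1<\dots<j_m\}$, then each chain with dimension set
$J$ can be completed in the same number of ways, and
\[
f_{[j_1,j_m]}(T)=(j_2-j_1)!\cdots(j_m-j_{m-1})!\;f_J(T).
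\]
The same relation holds for $\square_n$. The inequalities in (a) and (b)
therefore follow from Corollary~\ref{cor:torus} and Theorem~\ref{thm:skel},
respectively. For the final assertions, note that
$f_{\{k,n\}}(\square_n)=2^{n-k}\binom nk$, and that these numbers add up
to~$3^n$.
\end{proof}

Our method does not reach general sets of dimensions. For instance, we do
not know whether $f_{\{0,n\}}(T)\ge2^n$ when the tiles are not simple. The
results above do suggest a sharp form of the question in~\cite{DPS}.

\begin{quest}\label{quest:all}
Does the cubical torus minimize every flag number $f_J$ among all
$n$-dimensional polyhedral tori? Does it also minimize every coefficient of
the $cd$-index, computed as in \cite{DPS} with the empty face deleted?
\end{quest}

\end{document}
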